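# On the hierarchy and the Cauchy problem of the discrete Davey–Stewartson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We embed the lattice Davey–Stewartson (DS) systems of Gegenhasi–Hu–Levi and of Tsuchida–Dimakis in a hierarchy made of four infinite families of commuting flows. This proves a conjecture of Tsuchida and Dimakis. We then show that Grammian determinants of infinite order give every square summable solution. For the lattice with the complex conjugation reduction, this solves the Cauchy problem globally for data of any size. We deduce scattering, resolution into dromions, and convergence to the DSI equation for arbitrary $L^2$ data.

## 1 Introduction

The nonlinear Schrödinger equation has an integrable lattice counterpart, the Ablowitz–Ladik equation, whose symmetries and initial value problem are well understood [1]. Much less is known about lattice counterparts of its two-dimensional extension, the DSI equation [2]
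$$i\mathfrak q_t+\mathfrak q_{xx}+\mathfrak q_{yy}+2\mathfrak q\,(U_{xx}+U_{yy})=0,\qquad U_{xy}=|\mathfrak q|^2. \tag{1.1}$$

For a function of $(n,k)\in\mathbb Z^2$, subscripts will indicate shifts, so that $f_{n+1}=f(n+1,k)$. Gegenhasi, Hu and Levi [3] introduced the system
$$\begin{aligned}
&iv_t+\alpha_1Cv_{n-1}+\alpha_2C'v_{k+1}-(\alpha_1+\alpha_2)v=0,\\
&-iw_t+\alpha_1Cw_{n+1}+\alpha_2C'w_{k-1}-(\alpha_1+\alpha_2)w=0,\\
&FF_{n+1,k+1}=F_{n+1}F_{k+1}(1+z\,v_{k+1}w_{n+1}),
\end{aligned}\tag{1.2}$$
where $C=F_{n+1}F_{n-1}/F^2$, $C'=F_{k+1}F_{k-1}/F^2$ and $z\ne0$. They found a Lax pair and determinant solutions of finite order (see also [4]). Their continuum limit is formal and singular, and they left the complex conjugation reduction open.

Tsuchida and Dimakis [5] enlarged (1.2) to a combination of four commuting flows, the $(2+1)$-dimensional Ablowitz–Ladik lattice, and obtained the reduction after a gauge transformation. With $\rho=(1+|q|^2)^{1/2}$, their reduced lattice reads
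$$\begin{aligned}
&iq_t+\rho^2(\gamma q_{n+1}+\gamma_{n-1}q_{n-1}+\gamma'q_{k+1}+\gamma'_{k-1}q_{k-1})\\
&\qquad+\big(V_1(n)+V_2(k)-4+\zeta_{n+1}-\zeta_{k+1}+\zeta'_{k+1}-\zeta'_{n+1}\big)q=0,\\
&\rho_{k+1}\gamma_{k+1}=\rho_{n+1}\gamma,\qquad \zeta_{k+1}-\zeta=\gamma_{n-1}\operatorname{Re}(q\bar q_{n-1}),\\
&\rho_{n+1}\gamma'_{n+1}=\rho_{k+1}\gamma',\qquad \zeta'_{n+1}-\zeta'=\gamma'_{k-1}\operatorname{Re}(q\bar q_{k-1}).
\end{aligned}\tag{1.3}$$
Here the real functions $V_1,V_2$ carry the boundary data, and we require
$$(\gamma,\zeta)\to(1,0)\ \ (k\to-\infty),\qquad(\gamma',\zeta')\to(1,0)\ \ (n\to-\infty).\tag{1.4}$$
They constructed multidromion solutions, and conjectured that their systems have four infinite sets of higher symmetries [5, §4]. Discretizations in one space variable were given in [6]. D. Zakharov [7] built a hierarchy for a reduction of the linear problem of modified Novikov–Veselov type.

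We prove the conjecture, and we pass from special solutions of (1.2) and (1.3) to all solutions in $\ell^2$. Several ingredients come from earlier work. Writing a hierarchy as a Riccati equation for an infinite matrix belongs to Sato's theory; see [8, 9, 10]. Our transform is a lattice form of the inverse scattering method for DSI [11, 12, 13], and it is related to the Schur parametrization of matrices [14]. Grammian dromions of DSI appear in [15].

Section 2 contains the hierarchy and its Lax pair. Section 3 proves that the Grammian solutions are complete and solves the Cauchy problem. Section 4 treats long times and the continuum limit, and Section 5 concludes.

## 2 Commuting flows and Lax pair for the discrete DS system

We index matrices by two copies of $\mathbb Z$, marking the second copy with a hat, and write entries in square brackets. Let $P(x)$ be the projection onto the indices smaller than $x$, and let $(Tf)(n)=f(n+1)$. Put $\Pi=P(n)\oplus P(k)$ and $\Sigma=1\oplus(-1)$.

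Consider infinite matrices $Z=Z(n,k)$ such that
$$Z_{n+1}=Z-\frac{Ze_ne_n^TZ}{\mu},\qquad Z_{k+1}=Z-\frac{Ze_{\hat k}e_{\hat k}^TZ}{\nu},\tag{2.1}$$
where $e_i$ are the coordinate vectors and
$$\mu=1+Z[n,n]\neq0,\quad \nu=1+Z[\hat k,\hat k]\neq0,\quad g=Z[n,\hat k],\quad h=-Z[\hat k,n].$$

These relations do not constrain $g$ and $h$. Indeed, on a rectangle with lower left corner $(n_0,k_0)$, the values of $g,-h$ differ from the off-diagonal entries of $Z(n_0,k_0)$ by a unitriangular change of variables. The diagonal blocks of $Z(n_0,k_0)$ are free constants of summation.

For a band matrix $\Lambda=A_1\oplus A_2$, define
$$\partial_\Lambda Z=[\Lambda,Z]+Z[\Lambda,\Pi]Z.\tag{2.2}$$
The matrix $[\Lambda,\Pi]$ has finitely many nonzero entries, so every sum here is finite. No boundary conditions are needed in this section.

**Proposition 1.** *The flow (2.2) preserves (2.1), and*
$$\partial_\Lambda\partial_\Gamma-\partial_\Gamma\partial_\Lambda=\partial_{[\Gamma,\Lambda]}.\tag{2.3}$$
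*It is compatible with the linear system*
$$\Psi_{n+1}=\Psi-\frac{Ze_n\Psi[n]}{\mu},\quad \Psi_{k+1}=\Psi-\frac{Ze_{\hat k}\Psi[\hat k]}{\nu},\quad \partial_\Lambda\Psi=(\Lambda+Z[\Lambda,\Pi])\Psi.\tag{2.4}$$
*If $\Lambda^*=-\Lambda$, it admits the reductions $Z=\Sigma Z^*\Sigma$ and $Z=Z^*$, for which $h=\bar g$ and $h=-\bar g$ respectively.*

**Proof:** Let $\tilde Z$ be either right-hand side in (2.1), and let $E=e_ne_n^T$ or $e_{\hat k}e_{\hat k}^T$ accordingly. Put $L=1-\tilde ZE$ and $L'=1-E\tilde Z$. Then $\tilde Z=LZ=ZL'$ and $d\tilde Z=L(dZ)L'$. Hence
$$\partial_\Lambda\tilde Z=L\Lambda\tilde Z-\tilde Z\Lambda L'+\tilde Z[\Lambda,\Pi]\tilde Z=[\Lambda,\tilde Z]+\tilde Z[\Lambda,\Pi+E]\tilde Z,$$
which is (2.2) at the shifted site. Substituting this formula gives
$$\partial_\Lambda L+L(\Lambda+Z[\Lambda,\Pi])=(\Lambda+\tilde Z[\Lambda,\Pi+E])L.$$
This is the compatibility condition of (2.4), whose shifts are $\Psi\mapsto L\Psi$.

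In $(\partial_\Lambda\partial_\Gamma-\partial_\Gamma\partial_\Lambda)Z$ the cubic terms cancel. The linear terms give $[[\Gamma,\Lambda],Z]$. The quadratic terms give
$$Z\big([\Gamma,[\Lambda,\Pi]]-[\Lambda,[\Gamma,\Pi]]\big)Z=Z[[\Gamma,\Lambda],\Pi]Z.$$
This proves (2.3). The reductions follow by taking adjoints in (2.1) and (2.2), since $\Sigma$ commutes with $\Lambda$ and $\Pi$. ∎

From (2.1) we have
$$\frac{\mu_{k+1}}\mu=\frac{\nu_{n+1}}\nu=1+\frac{gh}{\mu\nu}=:\rho^2.\tag{2.5}$$
So there is a function $F$ with $\mu=F_{n+1}/F$ and $\nu=F_{k+1}/F$. Set
$$\tilde g=g/\nu,\qquad\tilde h=h/\mu,\qquad q=g/\sqrt{\mu\nu},\qquad r=h/\sqrt{\mu\nu}.$$
The components $\psi=\Psi[\hat k]$ and $\phi=\Psi[n]$ satisfy
$$\psi_{n+1}=\psi+\tilde h\phi,\qquad\phi_{k+1}=\phi-\tilde g\psi.$$
This is the linear problem of [5, §2.1], with potentials $(\tilde h,-\tilde g)$. The gauge transformed variables of [5, §2.5] are $(r,-q)$. We write $\partial_j$ and $\partial_j'$ for the flows with $\Lambda=T^j\oplus0$ and $\Lambda=0\oplus T^j$.

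**Proposition 2.**

*(a) The flows $\partial_{\pm1},\partial'_{\pm1}$ are the four elementary flows of [5].*

*(b) System (1.2) is the flow with $A_1=i\alpha_1(T^{-1}-1)$ and $A_2=-i\alpha_2(T^{-1}-1)$, where $v_{k+1}=\tilde g$ and $zw_{n+1}=\tilde h$.*

*(c) Let $\Delta=T+T^{-1}-2$. System (1.3) is the flow with $A_1=i(\Delta+V_1)$ and $A_2=-i(\Delta+V_2)$, under the reduction $Z=\Sigma Z^*\Sigma$ with $\mu,\nu>0$.*

*(d) The four families $\partial_j,\partial_{-j},\partial'_j,\partial'_{-j}$, $j\ge1$, consist of linearly independent, mutually commuting flows. Each flow involves finitely many shifts and finitely many auxiliary fields, which are defined by first-order difference equations. Thus the conjecture of [5] holds.*

**Proof:** Put $\xi=Z[n,n-1]$ and $\eta=Z[n-1,n]$. Relations (2.1) give
$$Z[n+1,n]=\mu\xi_{n+1},\qquad Z[n+1,\hat k]=g_{n+1}+\xi_{n+1}g,$$
$$Z[\hat k,n-1]=-\tilde h_{n-1},\qquad\xi_{k+1}-\xi=\tilde g\tilde h_{n-1}.$$
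Since $[T,P(n)]=-e_{n-1}e_n^T$, equation (2.2) yields, with $B=\xi_{n+1}-\xi$ and $C=\mu/\mu_{n-1}$,
$$\partial_1g=g_{n+1}+Bg,\quad\partial_1h=-Ch_{n-1},\quad\partial_1\mu=B\mu,\quad\partial_1\nu=(\xi_{k+1}-\xi)\nu.\tag{2.6}$$
The symmetry $Z\mapsto\Sigma Z^T\Sigma$ turns this into the flow $-\partial_{-1}$, with $g\leftrightarrow h$ and $\xi\to\eta$. Exchanging the two copies of $\mathbb Z$ gives $\partial'_{\pm1}$, with $n\leftrightarrow k$, $\mu\leftrightarrow\nu$ and $g\leftrightarrow-h$.

Using (2.5), we obtain
$$\begin{aligned}
\partial_1\tilde h&=-\tilde h_{n-1}-B\tilde h,&\partial_1\tilde g&=\tilde g_{n+1}+B_{k+1}\tilde g,&B_{k+1}-B&=\tilde g_{n+1}\tilde h-\tilde g\tilde h_{n-1},\\
\partial_{-1}\tilde h&=-C_{n+1}\tilde h_{n+1},&\partial_{-1}\tilde g&=C_{k+1}\tilde g_{n-1},&\rho_{n-1}^2C_{k+1}&=\rho^2C.
\end{aligned}$$
These are the $b$- and $d$-systems of [5, §3.1], and the exchange gives the $a$- and $c$-systems. This proves (a). The second line and its exchanged form prove (b), because constants in $A_1,A_2$ only add multiples of $g,h$ to their equations.

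For (c), put $\gamma=\rho^{-1}\sqrt{\mu_{n+1}/\mu}$. Then $\rho_{k+1}\gamma_{k+1}=\rho_{n+1}\gamma$, and
$$\xi_{k+1}-\xi=\gamma_{n-1}qr_{n-1},\qquad \eta_{k+1}-\eta=\gamma_{n-1}q_{n-1}r.$$
From (2.6) and its counterpart for $\partial_{-1}$,
$$\partial_1q=\rho^2\gamma q_{n+1}+\tfrac12(\xi_{n+1}-\xi_{k+1})q,\qquad\partial_{-1}q=\rho^2\gamma_{n-1}q_{n-1}+\tfrac12(\eta_{n+1}-\eta_{k+1})q.$$
Under the reduction, $r=\bar q$ and $\eta=\bar\xi$. Taking $\zeta=\operatorname{Re}\xi$ and adding the exchanged terms gives (1.3).

For (d), commutativity follows from (2.3). The linear parts $\partial_jg=g_{n+j}$ and $\partial_j'g=-g_{k-j}$ show independence.

The equations $\partial_{\pm j}$ for $g,h,\mu,\nu$ contain only the entries $Z[a,a']$, $Z[a,\hat k]$ and $Z[\hat k,a]$ with $|a-n|,|a'-n|\le j$. Iterate the first relation (2.1) until the lattice coordinate $n$ reaches $a$. This expresses the mixed entries $Z[a,\hat k]$ and $Z[\hat k,a]$ through shifts of $g$, $h$ and the fields $Z[n+i,n+i']$, $|i|,|i'|\le j$. The latter are the auxiliary fields, and they are defined by
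$$Z_{k+1}[a,a']=Z[a,a']-Z[a,\hat k]\,Z[\hat k,a']/\nu.$$
The flows $\partial'_{\pm j}$ are treated by exchange. ∎

The combinations $\partial_j-\partial_{-j}$ and $i(\partial_j+\partial_{-j})$, and their primed versions, admit both reductions. So (1.3) with $V_1=V_2=0$ also has four infinite families of symmetries.

## 3 Grammian determinant solutions and the Cauchy problem

From now on $\|\cdot\|$ is the $\ell^2$ or Hilbert–Schmidt norm, and $\|\cdot\|_{op}$ is the operator norm. The matrix $\Lambda$ is bounded and may depend continuously on $t$.

For $b,c\in\ell^2(\mathbb Z^2)$, put
$$K=1+bP(k)c,\qquad \mathbf F=(K[i,j])_{i,j<n},$$
and define the Fredholm determinants
$$F=|\mathbf F|,\qquad G=\begin{vmatrix}\mathbf F&b[{<}n,k]\\K[n,{<}n]&b[n,k]\end{vmatrix},\qquad H=\begin{vmatrix}\mathbf F&K[{<}n,n]\\c[k,{<}n]&c[k,n]\end{vmatrix}.\tag{3.1}$$
They are entire functions of $(b,c)$.

**Proposition 3.** *Let $N(t)$ be a bounded operator with $N_t=[\Lambda,N]$. Wherever the inverses exist,*
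$$Z=N(1+\Pi N)^{-1}\tag{3.2}$$
*solves (2.1) and (2.2). In particular, take $N=\begin{pmatrix}0&b\\-c&0\end{pmatrix}$ with*
$$b_t=A_1b-bA_2,\qquad c_t=A_2c-cA_1.\tag{3.3}$$
*Then $g=G/F$, $h=H/F$, $\mu=F_{n+1}/F$ and $\nu=F_{k+1}/F$. The first diagonal block of $Z$ tends to $0$ as $k\to-\infty$, and the second as $n\to-\infty$.*

**Proof:** With $E$ as before,
$$1+(\Pi+E)N=(1+EZ)(1+\Pi N).$$
So the shifted matrix is $Z(1+EZ)^{-1}$, which is (2.1). Moreover,
$$Z_t=(1-Z\Pi)[\Lambda,N](1-\Pi Z)=(1-Z\Pi)\Lambda Z-Z\Lambda(1-\Pi Z),\tag{3.4}$$
which is (2.2).

For off-diagonal $N$, write $P=P(n)$ and $P'=P(k)$. Then
$$Z=\begin{pmatrix}bP'c\,(1+PbP'c)^{-1}&b\,(1+P'cPb)^{-1}\\-c\,(1+PbP'c)^{-1}&cPb\,(1+P'cPb)^{-1}\end{pmatrix}.$$
This gives the limits. It also gives $g=G/F$ and $h=H/F$, by the Schur complement formula.

For $b,c$ of finite rank, $F=\det(1+\Pi N)$, so a shift multiplies $F$ by $\det(1+EZ)$, which is $\mu$ or $\nu$. The general case follows by continuity. ∎

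Suppose now that $c=b^*$. Put $\beta=P(n)bP(k)$ and $\Phi(\beta)=\beta^*(1+\beta\beta^*)^{-1}$. Then $F=\det(1+\beta\beta^*)\ge1$, and
$$g=b[n,k]-b[n,\cdot]\,\Phi(\beta)\,b[\cdot,k],\qquad 1\le\mu\le1+\|b[n,\cdot]\|^2,\qquad1\le\nu\le1+\|b[\cdot,k]\|^2.\tag{3.5}$$
The operator $\Phi(\beta)$ is a block of the inverse of $\begin{pmatrix}1&\beta\\-\beta^*&1\end{pmatrix}$, and this inverse has norm at most $1$. Hence
$$\|\Phi(\beta)\|_{op}\le1,\qquad\|\Phi(\beta)-\Phi(\beta')\|_{op}\le\|\beta-\beta'\|_{op}.\tag{3.6}$$
Thus
$$\mathcal Q(b):=q=\frac{G}{\sqrt{F_{n+1}F_{k+1}}}$$
belongs to $\ell^2$, with $\|q\|\le\|g\|\le\|b\|+\|b\|^2$. The next result shows that the Grammians miss no data.

**Proposition 4.**

*(a) Let $q,r\in\ell^2(\mathbb Z^2)$, and let $\rho^2=1+qr\ne0$ with $\rho\to1$ at infinity. There are $b,c\in\ell^2(\mathbb Z^2)$ such that*
$$F=\prod_{i<n,\ l<k}\rho(i,l)^2,\qquad (G,H)=(q,r)\,F\prod_{l<k}\rho(n,l)\prod_{i<n}\rho(i,k).\tag{3.7}$$

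*(b) The map $\mathcal Q$ is a real analytic bijection of $\ell^2(\mathbb Z^2)$. Both $\mathcal Q$ and $\mathcal Q^{-1}$ are Lipschitz on bounded sets, and*
$$\det(1+bb^*)=\prod_{n,k}(1+|q|^2).\tag{3.8}$$

**Proof:** (a) Fix $k$ and omit it from $q,r,\rho$. Define the vectors
$$p_k[n]=q(n)\prod_{i<n}\rho(i),\qquad p_k'[n]=r(n)\prod_{i<n}\rho(i).$$
Let $W_k$ be lower and $W_k'$ upper triangular, both with diagonal $\rho(n)$, and for $m<n$ put
$$W_k[n,m]=q(n)r(m)\prod_{m<i<n}\rho(i),\qquad W'_k[m,n]=q(m)r(n)\prod_{m<i<n}\rho(i).$$
The telescoping identity
$$1+\sum_{l<m}q(l)r(l)\prod_{l<i<m}\rho(i)^2=\prod_{i<m}\rho(i)^2$$
gives $W_kW_k'=1+p_kp_k'^{\,T}$.

All partial products of $\rho$ are bounded by $\exp\sum|\rho-1|$. Therefore $\sum_k\|W_k-1\|$ and $\sum_k\|W_k'-1\|$ converge, and we may define
$$a_k=\cdots W_{k-2}W_{k-1},\quad a_k'=W'_{k-1}W'_{k-2}\cdots,\quad b[\cdot,k]=a_kp_k,\quad c[k,\cdot]=p_k'^{\,T}a_k'.\tag{3.9}$$
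The same bounds show that $(b,c)$ is a holomorphic function of $(q,r,\rho-1)\in\ell^2\times\ell^2\times\ell^1$, bounded on bounded sets. By continuity, it suffices to prove (3.7) for finitely supported data.

We have $a_{k+1}a'_{k+1}=a_ka_k'+b[\cdot,k]c[k,\cdot]$, so $K=a_ka'_k$. This is a triangular factorization, and both factors have diagonal $\prod_{l<k}\rho(n,l)$. The formula for $F$ follows.

The matrix defining $G$ is the restriction of $a_k$ to the indices $\le n$, multiplied by the restriction of $a'_k$ with its last column replaced by $p_k$. Both are triangular, so $G=F\,a_k[n,n]\,p_k[n]$. The formula for $H$ is obtained in the same way.

(b) If $r=\bar q$ and $\rho>0$, then $W'_k=W_k^*$ and $c=b^*$. So (3.9) defines a map $\mathcal B:q\mapsto b$, and (3.7) says that $\mathcal Q\circ\mathcal B=\mathrm{id}$.

Fix $R$. If $\|q\|\le R$ and $\|r-\bar q\|$ is small in terms of $R$, then $\operatorname{Re}(1+qr)\ge\frac12$. Thus $\mathcal B$ has a bounded holomorphic extension to these $(q,r)$.

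Likewise, let $\|b\|\le R$ and let $\|c-b^*\|$ be small in terms of $R$. Then $\|(1+\Pi N\Pi)^{-1}\|_{op}\le2$ and $\operatorname{Re}\mu,\operatorname{Re}\nu\ge\frac12$. Also
$$|g-b[n,k]|\le\mathrm{const}\,\|b[n,\cdot]\|\,\|b[\cdot,k]\|.\tag{3.10}$$
So $\mathcal Q$ has a bounded holomorphic extension as well. By Cauchy's estimates, both maps are real analytic and Lipschitz on bounded sets.

The derivative of $\mathcal B$ at $0$ is the identity, so $\mathcal B\circ\mathcal Q=\mathrm{id}$ near $0$ by the inverse function theorem. By analyticity along lines through $0$, this holds everywhere. Letting $n,k\to+\infty$ in (3.7) gives (3.8). ∎

**Proposition 5.**

*(a) Let $V_1,V_2$ be real, and continuous in $t$ with values in $\ell^\infty$. For every $q_0\in\ell^2(\mathbb Z^2)$, problem (1.3)–(1.4) has a unique solution $q\in C^1(\mathbb R;\ell^2)$ with $q(0)=q_0$. It is $q(t)=\mathcal Q(b(t))$, where*
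$$b_t=i(\Delta+V_1)b+ib(\Delta+V_2),\qquad b(0)=\mathcal Q^{-1}(q_0).$$
*The singular values of $b$ and the product (3.8) are conserved.*

*(b) Let $v(0),w(0)\in\ell^2(\mathbb Z^2)$ satisfy $1+zv_{k+1}w_{n+1}\ne0$, and normalize $F$ as the product in (3.7), with $\rho^2=1+zv_{k+1}w_{n+1}$. The unique local $\ell^2$ solution of (1.2) is*
$$v_{k+1}=G/F_{k+1},\qquad zw_{n+1}=H/F_{n+1},$$
*where $b,c$ solve (3.3). At every site it extends meromorphically to all complex $t$.*

**Proof:** (a) Propositions 2–4 show that $\mathcal Q(b(t))$ is a solution. It is global because $b$ evolves by left and right unitary multiplications, which also preserve singular values. Conditions (1.4) give
$$\gamma=\rho^{-1}\prod_{l<k}\frac{\rho(n+1,l)}{\rho(n,l)},\qquad\zeta=\sum_{l<k}\big(\gamma_{n-1}\operatorname{Re}(q\bar q_{n-1})\big)(n,l),$$
and similarly for $\gamma',\zeta'$. These are locally Lipschitz maps from $\ell^2$ to $\ell^\infty$, so the solution is unique.

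(b) Choose roots $\rho$ tending to $1$ at infinity. Put $\sqrt\mu=\prod_{l<k}\rho(n,l)$ and $\sqrt\nu=\prod_{i<n}\rho(i,k)$. Apply Proposition 4(a) to
$$q=v_{k+1}\sqrt\nu/\sqrt\mu,\qquad r=zw_{n+1}\sqrt\mu/\sqrt\nu.$$

The operators $\Pi N\Pi$, with $n,k\in\mathbb Z\cup\{\pm\infty\}$, form a compact set on which $F\ne0$. Hence $(1+\Pi N\Pi)^{-1}$ is uniformly bounded for small $|t|$. By (3.10) and its analogue for $h$, the Grammian solution is then holomorphic in $t$ with values in $\ell^2$.

System (1.2) is a holomorphic differential equation on an open subset of $\ell^2\times\ell^2$, so this solution is the only one. Finally $b,c$, and hence $F,G,H$, are entire in $t$. ∎

## 4 Long-time behaviour and continuum limit

Scattering and the continuum limit both follow from one lemma.

Let $X$ be the line or the circle, and let $\omega$ be a real measurable function on $X$ whose level sets have measure zero. Let $\Theta(x)$ be multiplication by the indicator of $\{\omega<x\}$. We identify $L^2(X^2)$ with the Hilbert–Schmidt operators on $L^2(X)$. In analogy with (3.5), define
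$$\mathcal Q_\omega(b)(\theta,\theta')=b(\theta,\theta')-b(\theta,\cdot)\,\Phi\big(\Theta(\omega(\theta))\,b\,\Theta(\omega(\theta'))\big)\,b(\cdot,\theta').\tag{4.1}$$

**Lemma.** *Suppose that isometries $J_s:\ell^2(\mathbb Z)\to L^2(X)$ and numbers $\lambda_s>0$ satisfy*
$$J_sP(\lambda_sx)J_s^*\to\Theta(x)\quad\text{strongly as }s\to\infty,\qquad-\infty<x\le+\infty.\tag{4.2}$$
*Put $\mathbf J_s=J_s\otimes J_s$. Then $\mathcal Q_\omega$ is a homeomorphism of $L^2(X^2)$, and*
$$\mathbf J_sb_s\to b\quad\Longleftrightarrow\quad\mathbf J_s\mathcal Q(b_s)\to\mathcal Q_\omega(b).$$

**Proof:** Let $\mathbf J_sb_s\to b$ and fix $\varepsilon>0$. The functions $\|\Theta(x)b\|$ and $\|b\Theta(x)\|$ are continuous in $x$. So we can choose $-\infty=x_0<\dots<x_m=+\infty$ such that the projections $D_i=\Theta(x_{i+1})-\Theta(x_i)$ satisfy $\|D_ib\|,\|bD_i\|<\varepsilon$. Put
$$\mathcal R=b-\sum_{i,j}D_i\,b\,\Phi\big(\Theta(x_i)b\Theta(x_j)\big)\,b\,D_j.$$
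On the cell $(i,j)$, the argument of $\Phi$ in (4.1) is within $2\varepsilon$ of $\Theta(x_i)b\Theta(x_j)$. By (3.6),
$$|\mathcal Q_\omega(b)-\mathcal R|(\theta,\theta')\le2\varepsilon\|b(\theta,\cdot)\|\,\|b(\cdot,\theta')\|,$$
and so $\|\mathcal Q_\omega(b)-\mathcal R\|\le2\varepsilon\|b\|^2$.

Define $\mathcal R_s$ in the same way from $b_s$ and $P(\lambda_sx_i)$. Multiplying a Hilbert–Schmidt operator by strongly convergent projections gives convergence in Hilbert–Schmidt norm. Hence $\mathbf J_s\mathcal R_s\to\mathcal R$, and for large $s$ the corresponding strips of $b_s$ have norm less than $\varepsilon$.

The same argument applied to (3.5) gives $\|g_s-\mathcal R_s\|\le2\varepsilon\|b_s\|^2$ and $1\le\mu,\nu\le1+\varepsilon^2$. Thus $\|\mathcal Q(b_s)-g_s\|\le\varepsilon^2\|g_s\|$. Since $\varepsilon$ is arbitrary, the direct implication follows.

Apply it to $b_s=\mathbf J_s^*b$. Proposition 4(b) then gives, in the limit,
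$$1+\|b\|^2\le e^{\|\mathcal Q_\omega(b)\|^2},\qquad\|b-b'\|\le \mathrm{const}(R)\,\|\mathcal Q_\omega(b)-\mathcal Q_\omega(b')\|\quad(\|b\|,\|b'\|\le R).$$
So $\mathcal Q_\omega$ is injective, has closed range, and has a continuous inverse on that range.

The map $\mathcal Q_\omega$ is $C^1$, because $\Phi$ is smooth in operator norm with bounded derivatives. Its derivative is bounded below on bounded sets and equals the identity at $0$. By the method of continuity along segments, the derivative is invertible everywhere. The range is therefore also open, so it is the whole space.

For the converse implication, put $b_s'=\mathbf J_s^*b$. Then $\|\mathcal Q(b_s)-\mathcal Q(b_s')\|\to0$, and hence $\|b_s-b'_s\|\to0$ by Proposition 4(b). ∎

**Proposition 6 (scattering).** *Let $V_1=V_2=0$. For every $q_0\in\ell^2(\mathbb Z^2)$ there are $q_\pm\in\ell^2(\mathbb Z^2)$ such that*
$$\big\|q(t)-(e^{it\Delta}\otimes e^{it\Delta})q_\pm\big\|\to0\qquad(t\to\pm\infty).$$
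*Their Fourier transforms are $\hat q_\pm=\mathcal Q_{\pm2\sin\theta}(\hat b)$, where $b=\mathcal Q^{-1}(q_0)$. The maps $q_0\mapsto q_\pm$ are homeomorphisms of $\ell^2(\mathbb Z^2)$.*

**Proof:** Let $\mathcal Ff=\hat f=\sum f(n)e^{-in\theta}$, with measure $d\theta/2\pi$ on the circle. Take $J_t=\mathcal Fe^{-it\Delta}$ and $\lambda_t=|t|$. The operator $J_t$ conjugates multiplication by $n/|t|$ into
$$|t|^{-1}i\partial_\theta\pm2\sin\theta.$$
This tends to $\pm2\sin\theta$ on smooth functions, hence in the strong resolvent sense. The limit has no eigenvalues, so the spectral projections converge strongly [16, Theorems VIII.24–25]. This is (4.2). Since $\mathbf J_tb(t)=\hat b$ for all $t$, the Lemma gives all the claims. ∎

Now take $X=\mathbb R$ and $\omega(x)=x$, and write $\mathcal Q_c$ for (4.1). This is the Marchenko formula for DSI [11–13]. Define a continuous flow on $L^2(\mathbb R^2)$ by
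$$\mathfrak q(t)=\mathcal Q_c\big(e^{it(\partial_x^2+\partial_y^2)}\mathcal Q_c^{-1}\mathfrak q_0\big).\tag{4.3}$$

**Proposition 7 (continuum limit).** *Let $V_1=V_2=0$ and $\mathfrak q_0\in L^2(\mathbb R^2)$. Let $q^\varepsilon$ be $\ell^2$ solutions of (1.3)–(1.4), and put*
$$\mathfrak q^\varepsilon(x,y,t)=\varepsilon^{-1}q^\varepsilon\big(\lfloor x/\varepsilon\rfloor,\lfloor y/\varepsilon\rfloor,t/\varepsilon^2\big).$$
*If $\mathfrak q^\varepsilon(0)\to\mathfrak q_0$ in $L^2$ as $\varepsilon\to0$, then $\mathfrak q^\varepsilon(t)\to\mathfrak q(t)$ in $L^2$, uniformly on bounded time intervals.*

*For a dense set of data, (4.3) is a classical solution of (1.1) with $U=\int_{-\infty}^x\int_{-\infty}^y|\mathfrak q|^2$. Thus (4.3) is the unique continuous extension of these DSI solutions to $L^2$.*

**Proof:** The isometries $J_\varepsilon f=\varepsilon^{-1/2}f(\lfloor x/\varepsilon\rfloor)$ satisfy (4.2) with $\lambda_\varepsilon=1/\varepsilon$. By the Lemma, $\mathbf J_\varepsilon b^\varepsilon(0)\to\mathcal Q_c^{-1}\mathfrak q_0$.

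For a Schwartz function $f$ we have $\|\varepsilon^{-2}\Delta J_\varepsilon^*f-J_\varepsilon^*f''\|\to0$. Duhamel's formula and density then give
$$J_\varepsilon e^{it\Delta/\varepsilon^2}J_\varepsilon^*\to e^{it\partial_x^2}$$
strongly, locally uniformly in $t$. Applying the Lemma again, $\mathfrak q^\varepsilon(t_\varepsilon)\to\mathfrak q(t)$ whenever $t_\varepsilon\to t$. This is the asserted uniform convergence.

It remains to verify (1.1) when $b=\mathcal Q_c^{-1}\mathfrak q_0$ is a Schwartz function. Such data are dense, by the Lemma. Form (3.2) with $c=b^*$, $\Pi=\Theta(x)\oplus\Theta(y)$ and $\Lambda=i\partial^2\oplus(-i\partial^2)$. Its kernel $Z(s,s')$ is smooth and rapidly decreasing, and $\mathfrak q=Z(x,\hat y)$. The dependence on $\Pi$ is given by
$$\partial_xZ(s,s')=-Z(s,x)Z(x,s'),\qquad\partial_yZ(s,s')=-Z(s,\hat y)Z(\hat y,s').$$

Let superscripts denote derivatives in the first and second arguments of the kernel, and put $u=Z(x,x)$. Integrating by parts in (3.4), the first block of $\Lambda$ contributes to $-i\mathfrak q_t$ the term
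$$Z^{11}(x,\hat y)+Z^2(x,x)\,\mathfrak q-u\,Z^1(x,\hat y).\tag{4.4}$$
On the other hand,
$$\begin{aligned}
Z^1(x,\hat y)&=\mathfrak q_x+u\mathfrak q,\\
Z^{11}(x,\hat y)&=(\mathfrak q_x+u\mathfrak q)_x+Z^1(x,x)\mathfrak q,\\
u_x&=Z^1(x,x)+Z^2(x,x)-u^2.
\end{aligned}$$
So (4.4) equals $\mathfrak q_{xx}+2u_x\mathfrak q$. Since $u_y=|\mathfrak q|^2$ and $u\to0$ as $y\to-\infty$, we have $u=U_x$. The second block contributes $\mathfrak q_{yy}+2U_{yy}\mathfrak q$ in the same way. ∎

Finally, we consider boundary data that bind dromions. Let $V_1,V_2$ be finitely supported and independent of $t$. We use two standard facts.

- Each $\Delta+V_j$ has finitely many eigenvalues, with exponentially decaying eigenvectors, and the rest of its spectrum is absolutely continuous [17, Ch. 10].
- A solution of the linear equation that is orthogonal to these eigenvectors approaches a free wave in norm as $t\to+\infty$. This is the Kato–Rosenblum theorem [16, Theorem XI.8].

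Let $S$ be the projection onto the eigenvectors of $\Lambda=i(\Delta+V_1)\oplus-i(\Delta+V_2)$. Let $S_-$ be the projection onto those states orthogonal to them whose outgoing free wave has negative velocity.

**Proposition 8 (resolution into dromions).** *Let $q$ be any $\ell^2$ solution of (1.3)–(1.4), and let $N$ be its operator from Proposition 3 at $t=0$. Put*
$$N^d=SN(1+S_-N)^{-1}S.$$
*Let $q^d$ be the solution of (1.3) given by (3.2) with $e^{t\Lambda}N^de^{-t\Lambda}$ in place of $N$. Then $q^d$ is nonsingular, exponentially localized and quasi-periodic in $t$, and*
$$\sup_{n,k}|q(n,k,t)-q^d(n,k,t)|\to0\qquad(t\to+\infty).$$

The tau function of $q^d$ is the finite Grammian $\det(1+\Omega\,\mathcal C(t))$. Here $\Omega$ is the block diagonal Gram matrix of the truncated eigenvectors, and $\mathcal C(t)$ is the matrix of $e^{t\Lambda}N^de^{-t\Lambda}$ in the eigenbasis. The auxiliary fields of $q^d$ need not satisfy (1.4), because $N^d$ may have nonzero diagonal blocks.

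**Proof:** For an operator $0\le M\le1$, put $Y(M)=N(1+MN)^{-1}$. Since $N^*=-N$,
$$Y(M)=N+(M^{1/2}N)^*(1+M^{1/2}NM^{1/2})^{-1}M^{1/2}N.$$
Hence $Y(M)$ exists and has nonnegative Hermitian part. The inverses $(1+MN)^{-1}$ and $(1+NM)^{-1}$ have norm at most $1+\|N\|$.

With $\Pi_t=e^{-t\Lambda}\Pi e^{t\Lambda}$ and $f_i=e^{-t\Lambda}e_i$, we have $Z[i,j]=\langle f_i,Y(\Pi_t)f_j\rangle$. Put $M_t=S_-+S\Pi_tS$, so that $0\le M_t\le1$.

Free waves tend to zero in $\ell^\infty$, and they satisfy (4.2) as in Proposition 6. Together with the facts above and the compactness of $N$, this gives, for fixed $(n,k)$,
$$\Pi_t-M_t\to0\ \text{ weakly},\qquad\sup_i\|N(1-S)f_i\|\to0.\tag{4.5}$$
The first limit implies $\|N(\Pi_t-M_t)N\|_{op}\to0$. By the resolvent identity, $\|Y(\Pi_t)-Y(M_t)\|_{op}\to0$. The second limit then yields
$$Z[i,j]=\langle f_i,SY(M_t)Sf_j\rangle+o(1).$$

Next,
$$1+M_tN=\big(1+S\Pi_tS\,Y(S_-)\big)(1+S_-N).$$
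This shows that $\det(1+\Pi_tN^d)\neq0$ and that
$$SY(M_t)S=N^d(1+\Pi_tN^d)^{-1}.$$
Therefore $Z[i,j]-Z^d[i,j]\to0$ at each site.

The matrix $Z^d$ satisfies $Z^d=\Sigma Z^{d*}\Sigma$ and has nonnegative Hermitian part, so $\mu^d,\nu^d\ge1$. Thus $q^d$ is a nonsingular solution of (1.3), and $q-q^d\to0$ at each site. It is quasi-periodic because $\mathcal C(t)$ is.

The bounds on the inverses and the second limit in (4.5) give, uniformly in $(n,k)$,
$$|q^d|\le\mathrm{const}\,\|Se_n\|\,\|Se_{\hat k}\|,\qquad|q|\le\mathrm{const}\,\min(\|Se_n\|,\|Se_{\hat k}\|)+o(1).$$
Both $\|Se_n\|$ and $\|Se_{\hat k}\|$ decay exponentially. So $q^d$ is localized, and the convergence is uniform. ∎

## 5 Conclusion

The systems of [3] and [5] are the lowest members of the hierarchy (2.2), which contains the four infinite families of symmetries conjectured in [5]. The Grammians (3.1) give all their square summable solutions with the stated boundary conditions. For the reduced lattice they also determine the long-time behaviour and a regular continuum limit, with no smallness or smoothness assumption on the data.

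The hierarchy admits both signs $r=\pm\bar q$, but our global results concern $r=\bar q$. The limits in Section 4 come without rates. It would be interesting to find rates for weighted data, and to refine Proposition 8 to an $\ell^2$ statement that includes the waves guided along the axes.

## References

1. M. J. Ablowitz, B. Prinari, A. D. Trubatch, *Discrete and Continuous Nonlinear Schrödinger Systems*, Cambridge Univ. Press, 2004.
2. A. Davey, K. Stewartson, Proc. R. Soc. Lond. A 338 (1974) 101.
3. Gegenhasi, X.-B. Hu, D. Levi, On a discrete Davey–Stewartson system, arXiv:nlin/0604066.
4. Gegenhasi, X.-B. Hu, D. Levi, S. Tsujimoto, J. Phys. A 40 (2007) 12741.
5. T. Tsuchida, A. Dimakis, On a (2+1)-dimensional generalization of the Ablowitz–Ladik lattice and a discrete Davey–Stewartson system, arXiv:1103.4953.
6. T. Tsuchida, Integrable semi-discretizations of the Davey–Stewartson system and a (2+1)-dimensional Yajima–Oikawa system I, II, arXiv:1904.07924, arXiv:2007.10382.
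7. D. Zakharov, A discrete analogue of the modified Novikov–Veselov hierarchy, arXiv:0904.3728.
8. K. Ueno, K. Takasaki, Toda lattice hierarchy, Adv. Stud. Pure Math. 4 (1984) 1.
9. K. Takasaki, Direct linearization, Cauchy matrix and Sato Grassmannian, arXiv:2608.24538.
10. A. Doikou, S. J. A. Malham, I. Stylianidis, A. Wiese, Applications of Grassmannian flows to integrable systems, arXiv:1905.05035.
11. L. P. Nizhnik, *Inverse Scattering Problems for Hyperbolic Equations*, Naukova Dumka, 1991.
12. A. S. Fokas, P. M. Santini, Physica D 44 (1990) 99.
13. A. S. Fokas, L.-Y. Sung, Inverse Problems 8 (1992) 673.
14. T. Constantinescu, *Schur Parameters, Factorization and Dilation Problems*, Birkhäuser, 1996.
15. C. R. Gilson, J. J. C. Nimmo, Proc. R. Soc. Lond. A 435 (1991) 339.
16. M. Reed, B. Simon, *Methods of Modern Mathematical Physics*, vols. I and III, Academic Press.
17. G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices*, Amer. Math. Soc., 2000.
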